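\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[A short proof of Harper's moment bound]{A short proof of the sharp conditional bound for moments of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Harper's theorem that the Riemann Hypothesis implies $\int_{T}^{2T} |\zeta(1/2+it)|^{2k}\, dt \ll_{k} T \log^{k^{2}}T$ for every $k \geq 0$.

Instead of cutting the primes into blocks, we write Soundararajan's upper bound for $\log|\zeta(1/2+it)|$ as a telescoping sum of small increments with non-negative coefficients. The exponential of each increment can then be replaced by a quadratic polynomial, and every mean value we need follows from positivity.
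\end{abstract}

\maketitle

\section{Introduction}
The purpose of this note is to give a short proof of the following theorem of Harper~\cite{harper}.

\begin{thm}
Suppose that the Riemann Hypothesis holds. Then for every real $k \geq 0$ and all large $T$,
$$ \int_{T}^{2T} |\zeta(1/2+it)|^{2k}\, dt \ll_{k} T \log^{k^{2}}T . $$
\end{thm}

The order of magnitude is correct, by the unconditional lower bounds of Radziwi\l{\l} and Soundararajan~\cite{rslower} and of Heap and Soundararajan~\cite{hs}. For $k \leq 2$ the theorem goes back to Ramachandra and Heath-Brown (see \cite{hb}), and on that range Heap, Radziwi\l{\l} and Soundararajan~\cite{hrs} have removed the hypothesis. Florea's survey~\cite{florea} gives a fuller history.

For general $k$, Soundararajan~\cite{sound} obtained the conditional bound with exponent $k^{2}+\epsilon$, and Harper removed the $\epsilon$ by a multiscale refinement of his method. Recently Arguin, Bailey and Roberts~\cite{abr} recovered Theorem 1 from a sharp large deviation estimate, which they prove using barrier events and polynomial approximations to indicator functions.

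\vspace{12pt}
Like these proofs, ours starts from Soundararajan's inequality
$$ \log|\zeta(1/2+it)| \leq S_{x}(t) + O(\log T/\log x) , $$
where $S_{x}(t)$ is a smoothed sum over prime powers up to $x$. One would like to take $x$ to be a power of $T$, and to replace $\exp(2kS_{x})$ by a trigonometric polynomial short enough to be integrated. Harper does so by dividing the primes into disjoint blocks, which behave independently, and truncating the exponential series of each block at a high degree. He partitions $[T,2T]$ according to the first block that is too large, allowing for every smoothing that might later be applied to it, and computes the resulting moments combinatorially. The squares of primes need a second partition, and one exceptional set is handled with Soundararajan's moment bound.

We give up the disjoint blocks. Put $x_{n} = T^{1/(6n^{2})}$ and $X_{n} = S_{x_{n}} - S_{x_{n+1}}$. These increments are far from independent, but they have two other useful properties.
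\begin{enumerate}
\item They are small: $X_{n}$ typically has size $O(1/n)$. As $\sum 1/n^{2}$ converges, a good substitute for $\exp(2k\sum X_{n})$ is the product of quadratics
$$ Q = \prod_{n \geq 1} (1 + 2kX_{n} + 2k^{2}X_{n}^{2}) . $$
This is positive for every $t$, and its length $\prod x_{n}^{2} = T^{\pi^{2}/18}$ is less than $T$.

\item Their coefficients are non-negative. Hence the constant term of $Q$, or of $Q$ times a power of $X_{n}$, can be bounded by putting back the missing terms of the exponential series. The result factors over the primes, with all prime powers included.
\end{enumerate}
Theorem 1 then follows from one pointwise inequality (Lemma 1) and one mean value estimate (Lemma 2). No earlier moment bound is needed, and there is no counting of tuples of primes, no off-diagonal error term and no separate treatment of prime squares.

Several ingredients are borrowed. Proposition 1 and its proof are Soundararajan's. The idea of letting $x$ depend on $t$, and paying for a short $x$ with a high power of the sum that forced it, is Harper's, as is that of giving longer sums a smaller share of the degree. He credits the use of Taylor polynomials to Radziwi\l\l~\cite{rad}. Expressing such an argument as a pointwise inequality follows Radziwi\l{\l} and Soundararajan~\cite{rstwists}; see also \cite{hrs} and \cite[Lemma 7]{heap}. The Fej\'{e}r kernel and the random model in Proposition 2 are standard, and $Q$ is a relative of the classical Riesz products. What we have not found elsewhere is the use of overlapping, closely spaced increments as in (1) and (2).

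\section{Two tools}
Throughout, $p$ is a prime and $\nu$ is a positive integer. Implied constants are absolute unless a subscript shows otherwise, and $T$ exceeds a large absolute constant.

For $u \geq 0$ let $w(u) := e^{-u}\max\{1-u,0\}$. This function is non-increasing, has $w(0)=1$, vanishes for $u \geq 1$, and satisfies $|w(u)-w(v)| \leq 2|u-v|$. For $x > 1$ define
$$ S_{x}(t) := \sum_{p^{\nu} \leq x} w\left(\frac{\log p^{\nu}}{\log x}\right) \frac{\cos(t\log p^{\nu})}{\nu p^{\nu/2}} , $$
so that $S_{x} = 0$ when $x \leq 2$.

The first tool is a weak form of the main Proposition of \cite{sound}, and is our only use of the Riemann Hypothesis. We include the proof for completeness.

\begin{prop}[Soundararajan]
Suppose that the Riemann Hypothesis holds. There is an absolute constant $A > 0$ such that, for $1 < x \leq T$ and $T \leq t \leq 2T$,
$$ \log|\zeta(1/2+it)| \leq S_{x}(t) + A\frac{\log T}{\log x} . $$
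\end{prop}

\begin{proof}
The case $x<2$ follows from the case $x=2$, so let $x \geq 2$. We may also assume that $\zeta(1/2+it) \neq 0$. Write $s = \sigma+it$ and $s_{0} = \sigma_{0}+it$, where $\sigma_{0} = 1/2 + 1/\log x < 2$. The partial fraction expansion of $\zeta'/\zeta$ (see \cite[Chapter 12]{dav}) and Stirling's formula give, for $1/2 < \sigma \leq 2$,
\begin{equation}\label{hadamard}
\Re \frac{\zeta'}{\zeta}(s) = Z(s) + O(\log T), \qquad Z(s) := \sum_{\rho} \frac{\sigma-1/2}{|s-\rho|^{2}} \geq 0 ,
\end{equation}
where $\rho$ runs over the non-trivial zeros. Integrating from $1/2$ to $\sigma_{0}$, we get
\begin{equation}\label{shift}
\log|\zeta(1/2+it)| \leq \log|\zeta(s_{0})| + O(\log T/\log x) .
\end{equation}

Moving the contour in $\frac{1}{2\pi i}\int_{(2)} -\frac{\zeta'}{\zeta}(s+z)x^{z}z^{-2}\,dz$ to the left gives the standard explicit formula \cite[Lemma 1]{sound}: for $\sigma \geq \sigma_{0}$,
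$$ \sum_{m \leq x} \frac{\Lambda(m)}{m^{s}} \log\frac{x}{m} = -\frac{\zeta'}{\zeta}(s)\log x - \left(\frac{\zeta'}{\zeta}\right)'(s) - \sum_{\rho} \frac{x^{\rho-s}}{(\rho-s)^{2}} + O\left(\frac{x^{1-\sigma}}{T^{2}}\right) . $$
Here the last term accounts for the pole and the trivial zeros. Integrate over $\sigma \geq \sigma_{0}$ and take real parts. The left side becomes $S_{x}(t)\log x$, and the sum over zeros contributes, in absolute value, at most
$$ \sum_{\rho} \frac{1}{|s_{0}-\rho|^{2}} \int_{\sigma_{0}}^{\infty} x^{1/2-\sigma}\, d\sigma = \frac{Z(s_{0})}{e} . $$
Using \eqref{hadamard} at $s_{0}$, we find that
$$ S_{x}(t)\log x \geq \log|\zeta(s_{0})| \log x + (1-1/e)Z(s_{0}) - O(\log T) . $$
Since $Z(s_{0}) \geq 0$, the proposition follows from \eqref{shift}.
\end{proof}

The second tool bounds the mean of a product of truncated exponentials. The sums $F_{j}$ in it are allowed to involve the same primes.

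\begin{prop}
For $1 \leq j \leq J$, let $z_{j} \geq 1$ and
$$ F_{j}(t) = \sum_{p^{\nu} \leq z_{j}} c_{j}(p^{\nu})\cos(t\log p^{\nu}), \qquad c_{j}(p^{\nu}) \geq 0 , $$
with $c_{j}(p^{\nu}) := 0$ for $p^{\nu} > z_{j}$. Let $\Phi_{j}(y)$ be a polynomial that is non-negative on $\R$ and is obtained by deleting terms from the series $\sum_{l \geq 0} y^{l}/l!$. If $\prod_{j} z_{j}^{\deg \Phi_{j}} \leq T$, then
$$ \int_{T}^{2T} \prod_{j} \Phi_{j}(F_{j}(t))\, dt \leq 4\pi T \exp\Big(\frac{1}{4}\sum_{p} a_{p}^{2}\Big), \qquad \text{where } a_{p} := \sum_{j}\sum_{\nu} c_{j}(p^{\nu}) . $$
\end{prop}

\begin{proof}
The integrand $G(t)$ is non-negative on $\R$, and is a linear combination of terms $(m/m')^{it}$ with integers $1 \leq m,m' \leq T$. Let $G_{0}$ be its constant term. The kernel $K(u) := (\sin(u/2)/(u/2))^{2}$ is at least $1/2$ on $[0,2]$, and $\int_{\R} K(u)e^{iu\xi}\,du = 2\pi\max\{1-|\xi|,0\}$. Since $|\log(m/m')| \geq 1/T$ when $m \neq m'$, we obtain
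$$ \int_{T}^{2T} G(t)\, dt \leq 2\int_{\R} G(t)K(t/T)\, dt = 4\pi T G_{0} . $$

Let $\theta_{p}$ be independent random variables, uniform on $[0,2\pi]$, and let $\widetilde{F}_{j}$ be $F_{j}$ with each $t\log p$ replaced by $\theta_{p}$. By unique factorisation, $G_{0} = \E\prod_{j}\Phi_{j}(\widetilde{F}_{j})$. Each $\widetilde{F}_{j}$ is a combination of the $e^{\pm i\nu\theta_{p}}$ with non-negative coefficients, so every monomial in the $\widetilde{F}_{j}$ has non-negative expectation. As the $\widetilde{F}_{j}$ are bounded, we may restore the deleted terms to get
$$ G_{0} \leq \E\exp\Big(\sum_{j}\widetilde{F}_{j}\Big) = \prod_{p} \E\exp\Big(\sum_{j}\sum_{\nu} c_{j}(p^{\nu})\cos\nu\theta_{p}\Big) . $$
The exponent belonging to $p$ is a convex combination of the variables $a_{p}\cos\nu\theta_{p}$, all of which have the same distribution. By convexity, the factor belonging to $p$ is therefore at most
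\[ \E e^{a_{p}\cos\theta_{p}} = \sum_{l \geq 0} \frac{(a_{p}^{2}/4)^{l}}{(l!)^{2}} \leq e^{a_{p}^{2}/4} . \qedhere \]
\end{proof}

\section{Deduction of Theorem 1 from two lemmas}
For integers $n \geq 1$ put
$$ x_{n} := T^{1/(6n^{2})}, \qquad X_{n}(t) := S_{x_{n}}(t) - S_{x_{n+1}}(t) . $$
Then $X_{n} = 0$ as soon as $x_{n} \leq 2$, and $S_{x_{N}} = \sum_{n \geq N} X_{n}$ for every $N \geq 1$. With $q(y) := 1+y+y^{2}/2 \geq 1/2$, define
$$ Q(t) := \prod_{n \geq 1} q(2kX_{n}(t)), \qquad R_{N}(t) := \sum_{n \geq N} X_{n}(t)^{2} . $$

\begin{lem}
Suppose that the Riemann Hypothesis holds. There is a number $B = e^{O(k+1)}$, depending only on $k$, such that for all $T \leq t \leq 2T$,
$$ |\zeta(1/2+it)|^{2k} \leq Q(t)\Bigg(B + \sum_{N \geq 1} \left(\frac{B R_{N}(t)}{N^{2}}\right)^{N^{2}}\Bigg) . $$
\end{lem}

\begin{lem}
There is an absolute constant $C \geq 1$ such that, for all integers $n \geq 1$ and $0 \leq r \leq n^{2}$,
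$$ \int_{T}^{2T} Q(t)X_{n}(t)^{2r}\, dt \leq \left(\frac{Cr}{n^{2}}\right)^{r}\M, \qquad \text{where } \M := 4\pi e^{Ck^{2}} T\log^{k^{2}}T $$
and $0^{0}$ is read as $1$.
\end{lem}

\begin{proof}[Proof of Theorem 1]
Let $N \geq 1$ and $r = N^{2}$. By Minkowski's inequality for the measure $Q(t)\,dt$, and then Lemma 2,
$$ \left(\int_{T}^{2T} Q R_{N}^{r}\, dt\right)^{1/r} \leq \sum_{n \geq N}\left(\int_{T}^{2T} Q X_{n}^{2r}\, dt\right)^{1/r} \leq \M^{1/r}\sum_{n \geq N}\frac{CN^{2}}{n^{2}} \leq 2CN\M^{1/r} . $$
Now integrate Lemma 1, using the case $r=0$ of Lemma 2 for the first term. This gives
\begin{equation}\label{final}
\int_{T}^{2T} |\zeta(1/2+it)|^{2k}\, dt \leq \M\Bigg(B + \sum_{N \geq 1}\left(\frac{2BC}{N}\right)^{N^{2}}\Bigg) .
\end{equation}
The series converges, and its sum depends only on $k$.
\end{proof}

\section{Proofs of the two lemmas}

\subsection{Proof of Lemma 1}
For every real $y$ we have
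$$ e^{y} \leq q(y)e^{y^{2}/2} . $$
Indeed, if $y \leq 0$ then $e^{y} \leq q(y)$ by Taylor's theorem, and if $y \geq 0$ then $\log q(y) \geq \log(1+y) \geq y-y^{2}/2$. So for any $N \geq 1$, Proposition 1 with $x = x_{N}$ gives
$$ |\zeta(1/2+it)|^{2k} \leq e^{12AkN^{2}}\prod_{n \geq N} e^{2kX_{n}} \leq e^{12AkN^{2}+2k^{2}R_{N}}\prod_{n \geq N} q(2kX_{n}) . $$
The last product is at most $2^{N-1}Q$, because $q \geq 1/2$.

Given $t$, take the least $N \geq 1$ with $kR_{N}(t) \leq N^{2}$. It exists since $R_{N} = 0$ for large $N$. Then
$$ |\zeta(1/2+it)|^{2k} \leq b^{N^{2}}Q(t), \qquad \text{where } b := 2e^{(12A+2)k} . $$
Set $B := (k+1)b^{4}$. If $N = 1$ then $b^{N^{2}} \leq B$. Otherwise $L := N-1$ satisfies $kR_{L}(t) > L^{2}$ and $N^{2} \leq 4L^{2}$, so that
$$ b^{N^{2}} \leq (b^{4})^{L^{2}} \leq \left(\frac{B R_{L}(t)}{L^{2}}\right)^{L^{2}} . $$
In either case $b^{N^{2}}$ is bounded by one of the non-negative terms in the bracket in Lemma 1. \qed

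\subsection{Proof of Lemma 2}
We have
$$ X_{j}(t) = \sum_{p^{\nu} \leq x_{j}} d_{j}(p^{\nu})\frac{\cos(t\log p^{\nu})}{\nu p^{\nu/2}}, \qquad d_{j}(m) := w\left(\frac{\log m}{\log x_{j}}\right) - w\left(\frac{\log m}{\log x_{j+1}}\right) . $$
The monotonicity of $w$, telescoping, and the Lipschitz bound for $w$ show respectively that
\begin{equation}\label{weights}
d_{j}(m) \geq 0, \qquad \sum_{j \geq 1} d_{j}(m) \leq 1, \qquad d_{j}(m) \leq \frac{2(2j+1)}{j^{2}}\frac{\log m}{\log x_{j}} \leq \frac{6\log m}{j\log x_{j}} .
\end{equation}

We apply Proposition 2 to the finite product
$$ \frac{(n\sqrt{r}X_{n})^{2r}}{(2r)!}\prod_{j \geq 1} q(2kX_{j}) , $$
using the polynomials $y^{2r}/(2r)!$ and $q(y)$. The length condition holds because $r \leq n^{2}$, and so
$$ x_{n}^{2r}\prod_{j \geq 1} x_{j}^{2} \leq T^{1/3+\pi^{2}/18} \leq T . $$
Put $u_{p} := \log p/\log x_{n}$ if $p \leq x_{n}$, and $u_{p} := 0$ otherwise. Then $a_{p} = 0$ for $p > T$, and \eqref{weights} gives
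$$ a_{p} = \sum_{\nu \geq 1}\frac{2k\sum_{j} d_{j}(p^{\nu}) + n\sqrt{r}\,d_{n}(p^{\nu})}{\nu p^{\nu/2}} \leq \frac{2k+6\sqrt{r}\,u_{p}}{\sqrt{p}-1} . $$
Since $0 \leq u_{p} \leq 1$ and $(\sqrt{p}-1)^{-2} = 1/p + O(p^{-3/2})$, Mertens' estimates yield
$$ \frac{1}{4}\sum_{p} a_{p}^{2} \leq \sum_{p \leq T}\frac{k^{2}}{(\sqrt{p}-1)^{2}} + O\Bigg((k^{2}+r)\sum_{p \leq x_{n}}\frac{\log p}{p\log x_{n}}\Bigg) = k^{2}\log\log T + O(k^{2}+r) . $$
Therefore
$$ \int_{T}^{2T} QX_{n}^{2r}\, dt \leq \frac{(2r)!}{(n^{2}r)^{r}} \cdot 4\pi e^{O(k^{2}+r)}\,T\log^{k^{2}}T , $$
and the lemma follows from $(2r)! \leq (4r^{2})^{r}$. \qed

\section{Other moments}
The proof of Theorem 1 is now complete. We add two remarks on the extensions that are discussed in \cite{harper}.

First, let $H = T^{\eta}$ with $0 < \eta \leq 1$ fixed. Using the kernel $K((t-T)/H)$, we see that Proposition 2 holds on $[T,T+H]$, with $H$ in place of $T$ in both the length condition and the bound. Taking $x_{n} = H^{1/(6n^{2})}$ only replaces $A$ by $A/\eta$ in the proof of Lemma 1. So on the Riemann Hypothesis,
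$$ \int_{T}^{T+H} |\zeta(1/2+it)|^{2k}\, dt \ll_{k,\eta} H\log^{k^{2}}T . $$

Second, we sketch the changes for the $k$-th moment of $|L(1/2,\chi_{d})|$ over fundamental discriminants $D \leq |d| \leq 2D$, on the Generalised Riemann Hypothesis. Here $S_{x}$ is a sum over odd primes with $(\frac{d}{p})$ in place of $\cos(t\log p)$, and Proposition 1 acquires a term $\frac{1}{2}\log\log D$ from the prime squares \cite[\S 4]{sound}. In Proposition 2 one sums over all integers $d$ against $K(d/D)$. By Poisson summation, a Jacobi symbol $(\frac{d}{m})$ with $m \leq D$ contributes at most $2\pi D$ if $m$ is a square, and zero otherwise. Random signs therefore replace the $\cos\theta_{p}$, and the factor at $p$ becomes $\cosh a_{p} \leq e^{a_{p}^{2}/2}$. With $Q = \prod q(kX_{n})$ this leads to Harper's bound $\ll_{k} D\log^{k(k+1)/2}D$.

\section{The dependence on $k$}
For $Y \geq 1$ we have $\sum_{N \geq 1}(Y/N)^{N^{2}} \leq 2Ye^{2Y^{2}}+1$, on separating the terms with $N \leq 2Y$ from the rest. Since $B = e^{O(k+1)}$, the bound \eqref{final} shows that
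\begin{equation}\label{uniform}
\int_{T}^{2T} |\zeta(1/2+it)|^{2k}\, dt \leq \exp(e^{c(k+1)})\,T\log^{k^{2}}T
\end{equation}
for an absolute constant $c > 0$. This is the same shape of constant as in \cite{harper} and \cite{abr}. We have not tried to make $c$ small; see T.~Tao~\cite{tao} for a numerical optimisation of Harper's argument.

Our scales $x_{n}$ do not depend on $k$, and \eqref{uniform} holds for all $k \geq 0$ at once when $T$ exceeds an absolute constant. For example, if $k+1 = (\log\log T)/c$ then the moment is at most $T^{3}$. Let $V$ be the maximum of $|\zeta(1/2+it)|$ on $[T,2T]$, and suppose that $V \geq 2$. Since $|\zeta'(1/2+it)| \leq T$ there, we have $|\zeta(1/2+it)| \geq V/2$ on a subinterval of length $1/T$, and so $(V/2)^{2k} \leq T^{4}$. Thus \eqref{uniform} contains Littlewood's conditional bound $V \leq \exp(O(\log T/\log\log T))$.

\end{document}
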